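# Oscillating truncation for the integrated volatility of a process with rough coefficients and infinite variation jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an Itô semimartingale observed at $n$ equally spaced times in $[0,1]$. Its small jumps are stable-like with unknown index $\alpha\in(1,2)$, and its volatility is only $H$-Hölder, with $H<1/2$. We prove that the minimax rate for the integrated volatility is $n^{-\min\{1/2,\,(1+H)(4-\alpha)/(4+\alpha)\}}$. The rate $\sqrt n$ is therefore attainable if and only if $\alpha\le(4+8H)/(3+2H)$. Below this threshold we construct an estimator with the efficient variance, allowing asymmetric jumps with several random, time-varying indices. Above it no estimator is $\sqrt n$-consistent, even when the law of the jump part is known. Our estimator is a truncated quadratic variation whose truncation function oscillates and is selected from the data. Earlier $\sqrt n$ results required a volatility of semimartingale type and constant indices.

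## 1 Introduction

Semimartingales with jumps are a standard model for asset prices. Two features reported in the data make inference for them delicate. The small jumps are often too active to be summable (Aït-Sahalia & Jacod, 2009), (Boniece, Figueroa-López, & Han, 2024). The volatility appears much rougher than a semimartingale, with a Hölder exponent close to $0.1$ (Gatheral, Jaisson, & Rosenbaum, 2018).

We consider both features together. We observe

$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+\text{jumps}$$

at the times $i/n$, $0\le i\le n$, and we want to estimate $IV=\int_0^1\sigma_s^2\,ds$.

When the jump activity index $\alpha$ is below $1$, the truncated quadratic variation converges at rate $\sqrt n$ with the efficient variance $2\int_0^1\sigma_s^4ds$ (Jacod, 2008), (Mancini, 2009). No smoothness of $\sigma$ is involved. When $\alpha>1$, its rate drops to about $n^{(2-\alpha)/2}$, and Jacod and Reiss (2014) show that this exponent cannot be improved without structure on the small jumps.

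For stable-like jumps, Jacod and Todorov (2014) recover the rate $\sqrt n$. They obtain the efficient variance if the jumps are symmetric or $\alpha<3/2$, and they treat several indices in (Jacod & Todorov, 2016). Mies (2020) obtains efficiency for Lévy processes. Amorino and Gloter (2020) come close to the rate $\sqrt n$ when $\alpha<4/3$ is known. Boniece, Figueroa-López and Han (2024) obtain efficiency for $\alpha<8/5$, and they leave open the question of the broadest assumptions under which it is possible. Minimax rates for the leverage effect and the volatility of volatility are found by Liu (2026).

The $\sqrt n$ results in this list require constant indices, and a volatility that is constant or has increments like those of an Itô semimartingale. For rough volatility, the only general guarantee we know is the rate of the truncated quadratic variation. Our aim is to determine how much regularity is really needed.

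We start from an idea of Amorino and Gloter (2018), introduced for drift estimation with finitely many jumps. They let the truncation function change sign, so that many of its moments vanish. The jumps then drop out of the iterated Dynkin formula to any prescribed order. In (Amorino & Gloter, 2020) one fractional moment is cancelled in this way. Here we cancel a whole family of fractional moments. The generator of the jumps, applied to the truncated square, then vanishes to high order at the origin. As a result, variations of the coefficients matter only on the few sampling intervals that contain a large jump. The moments to be cancelled depend on the unknown indices, so we select the truncation function by minimizing a contrast.

Our main result is the exact minimax rate. For $H$-Hölder coefficients and jumps of tempered stable type it is

$$n^{-1/2}\ \vee\ n^{-(1+H)\frac{4-\alpha}{4+\alpha}},$$

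with a transition at

$$\alpha^*(H)=\frac{4+8H}{3+2H}.$$

For $\alpha<\alpha^*(H)$ our estimator is efficient, and the indices may be random and move with time. For $\alpha>\alpha^*(H)$, every sequence of estimators fails to be $\sqrt n$-consistent at some fixed process. In particular, no regularity at all is needed when $\alpha<4/3$, and the value $4/3$ cannot be increased.

The obstruction is the reaction of the volatility to the jumps. A short burst of volatility just after a jump falls in the same increment as the jump, and it looks like a small change in the jump size. When such feedback is excluded, our estimator is efficient for every $\alpha<2$ and every bounded volatility.

Section 2 gives the assumptions. Section 3 defines the estimator and states the main results, and Section 4 discusses their use. Section 5 states the estimates on truncated moments from which the upper bounds follow. The main results are proved in Section 6, and the technical estimates in the Appendix.

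## 2 Model, assumptions

Let $\tau(x)=(-1)\vee(x\wedge1)$. On a filtered probability space satisfying the usual conditions, consider

$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int\tau(x)\big(\mu(ds,dx)-F_s(dx)ds\big)+\int_0^t\!\!\int(x-\tau(x))\,\mu(ds,dx).$$

Here $W$ is a Brownian motion, $b$ and $\sigma$ are progressively measurable, and $\mu$ is the jump measure of $X$, with compensator $F_t(dx)dt$. We write $c=\sigma^2$, $\Delta=1/n$ and $\Delta_iX=X_{i\Delta}-X_{(i-1)\Delta}$.

### 2.1 Assumptions

We fix an integer $m\ge2$ and numbers

$$K\ge2,\qquad 1<\alpha_-\le\alpha<2,\qquad r\in[0,1),\qquad \zeta\in(0,1],\qquad H\in[0,\tfrac12),\qquad p\in(1,\infty].$$

**ASSUMPTION 1 (Boundedness).** *For all $t$, $|b_t|\le K$ and $c_t\le K$.*

**ASSUMPTION 2 (Jumps).** *For $1\le j\le m$ there are signs $e_j$ and predictable processes $a^j_t\in[0,K]$ and $\alpha^j_t\in[\alpha_-,\alpha]$, with $|\alpha^j_t-\alpha^j_s|\le K|t-s|^\zeta$, such that the following holds. Put*

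$$F^{st}_t(dx)=\sum_{j=1}^m\frac{a^j_t\,1_{\{e_jx>0\}}}{|x|^{1+\alpha^j_t}}\,dx,\qquad g_t(z)=\begin{cases}(F_t-F_t^{st})((z,\infty)),&z>0,\\-(F_t-F_t^{st})((-\infty,z)),&z<0.\end{cases}$$

*Then $|g_t(z)|\le K|z|^{-r}$ for $0<|z|\le1$.*

The intensities $a^j$ may vanish, and positive and negative jumps may have different indices.

**ASSUMPTION 3 (Regularity).** *The vector $\theta_t=(c_t,a^1_t,\dots,a^m_t,\alpha^1_t,\dots,\alpha^m_t)$, with the maximum norm, satisfies $\|\theta_t-\theta_s\|_{L^p}\le K|t-s|^H$ for all $s,t$.*

For $p=\infty$ this is a Hölder condition on the paths. For $H=0$ it is no restriction. In some statements we replace it by the following.

**ASSUMPTION 3′ (No feedback).** *There is a $\sigma$-field $\mathcal G$ for which the processes $b$, $\int\sigma dW$, $F$, $a^j$, $\alpha^j$ are measurable, and given which $\mu$ is a Poisson random measure with intensity $F_t(dx)dt$.*

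We call $\mathcal S$ the class of processes satisfying Assumptions 1, 2 and 3. We call $\mathcal S_0$ the subclass in which the indices $\alpha^j$ do not depend on time.

### 2.2 Generator and moment inequalities

For $a\in(1,2)$, let

$$\mathcal D_a^\pm v(y)=\int_{\pm x>0}\big(v(y+x)-v(y)-xv'(y)\big)\,|x|^{-1-a}dx .$$

Take $v\in C^2_b$ with $v'$ integrable. We have

$$v(y+x)-v(y)-\tau(x)v'(y)=\int_0^x\big(v'(y+z)-v'(y)1_{\{|z|\le1\}}\big)\,dz .$$

By Fubini's theorem, the operator that appears in Itô's formula for $v(X)$ is therefore $\tilde b_t\partial+\frac12c_t\partial^2+\mathcal J_t+\mathcal R_t$, where

$$\mathcal J_t=\sum_{j}a_t^j\,\mathcal D^{e_j}_{\alpha^j_t},\qquad \mathcal R_tv(y)=\int v'(y+z)g_t(z)\,dz,$$

$$\tilde b_t=b_t+\int(x-\tau(x))F^{st}_t(dx)-\int_{-1}^1g_t(z)\,dz .$$

The process $\tilde b$ is bounded. Monotonicity of the tails gives $|g_t(z)|\le C(|z|\wedge1)^{-r}$ for all $z\neq0$. Splitting the integral at $|z|=u$, we get

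$$\|\mathcal R_tv\|_\infty\le Cu^{-r}\big(u\|v'\|_\infty+\|v'\|_{L^1}\big),\qquad 0<u\le1. \tag{1}$$

We set

$$X^c_t=\int_0^t\tilde b_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad X^J=X-X_0-X^c,\qquad RV_n=\sum_{i=1}^n(\Delta_iX^c)^2 .$$

The variable $RV_n$ is not observed and serves as our benchmark. Itô's formula gives $\mathbb E|RV_n-IV|\le Cn^{-1/2}$. Theorem 5.4.2 of (Jacod & Protter, 2012) applies to any continuous Itô semimartingale with $\int_0^1(\tilde b_s^2+c_s^2)ds<\infty$. It gives

$$\sqrt n\,(RV_n-IV)\longrightarrow\Big(2\int_0^1c_s^2\,ds\Big)^{1/2}\mathcal N\quad\text{stably in law}, \tag{2}$$

where $\mathcal N$ is standard normal and independent of the original space. As usual, we call an estimator efficient if it satisfies (2).

Fix $\beta_+\in(0,1/2)$ and an even integer $M\ge4$ with $M(1/2-\beta_+)\ge1$. For a threshold $u\in[\Delta^{\beta_+},1]$, put

$$\pi=\Delta u^{-\alpha},\qquad h(y)=1\wedge|y/u|^M .$$

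Then $\Delta\le\pi\le1$, $\Delta\le u^2$ and $(\Delta/u^2)^{M/2}\le\Delta$.

**Lemma 1.** *Under Assumptions 1 and 2, for $0\le t-s\le\Delta$,*

$$\mathbb E\Big|\frac{X^c_t-X^c_s}u\Big|^M\le C\Delta,\qquad \mathbb E\Big[1\wedge\Big|\frac{X^J_t-X^J_s}u\Big|^2\Big]\le C\pi,\qquad \mathbb E\,h(X_t-X_s)\le C\pi .$$

*Proof.* The first bound follows from the Burkholder–Davis–Gundy inequality.

For the second, take $v(y)=y^2/(u^2+y^2)\ge\frac12(1\wedge|y/u|^2)$. Scaling gives $\|\mathcal J_tv\|_\infty\le Cu^{-\alpha}$, and (1) gives $\|\mathcal R_tv\|_\infty\le Cu^{-r}$. We conclude by Itô's formula for $X^J$.

The third follows from the first two and from $h(x+z)\le2^M(h(x)+h(z))$. ∎

## 3 Construction of the estimator and main results

### 3.1 Construction of the estimator

Let $\varphi$ be a smooth even function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For an integer $L\ge1$ and a number $B\ge1$, let

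$$\mathcal W=\Big\{w\in\mathbb R^{L+1}:\ \sum_{l=0}^Lw_l=1,\ \sum_{l=0}^L|w_l|\le B\Big\},\qquad \varphi_w(x)=\sum_{l=0}^Lw_l\,\varphi(2^{-l}x).$$

Each $\varphi_w$ equals $1$ on $[-1,1]$ and has compact support, but it may change sign.

We split $\{1,\dots,n\}$ into $J$ blocks of consecutive integers, each with at most $2n/J$ elements. For a block $I$, set

$$V^I_w(u)=\sum_{i\in I}(\Delta_iX)^2\,\varphi_w(\Delta_iX/u).$$

If $\varphi_w$ removes the bias due to the jumps, then $V^I_w(u)$ hardly depends on $u$. We use this to choose $w$.

**Definition 1.** For each block $I$, let $\hat w_I$ be a measurable minimizer over $\mathcal W$ of the contrast

$$U^I_n(w)=\sum_{l=1}^L\big(V^I_w(2^lu)-V^I_w(u)\big)^2 .$$

The estimator is $\widehat{IV}_n=\sum_IV^I_{\hat w_I}(u)$.

The minimization is a convex quadratic program. No index and no intensity is estimated.

### 3.2 Main results

The results involve the exponents

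$$\kappa=2-\max\Big(r,\frac\alpha2\Big),\qquad q=1-\frac1p,\qquad \beta^*=\max\Big\{\frac1{\kappa+\alpha},\ \frac{H+q}{\kappa+\alpha q}\Big\},\qquad \rho=\kappa\beta^* .$$

Note that $\kappa>1$. With $\Lambda=\max\{1,\,2-(1-2H)/q\}$, we have

$$\rho>\tfrac12\iff\alpha<\Lambda\kappa .$$

For $p=\infty$ and $r\le\alpha/2$ we find $\rho=(1+H)(4-\alpha)/(4+\alpha)$, which is the case described in the introduction.

**Theorem 1 (Approximation of the continuous realized variance).** *Let $N\ge1$ be an integer. There are constants $L_0,B_0,C$, depending only on $\varphi$, $\beta_+$, $N$ and the parameters of Section 2.1, with the following property. For $L\ge L_0$, $B\ge B_0$, $1\le J\le n$, $\Delta^{\beta_+}\le u\le2^{-L}$ and $X\in\mathcal S$,*

$$\mathbb E\big|\widehat{IV}_n-RV_n\big|\le CB\,5^L\Big(\sqrt J\,u^\kappa+\min(\pi,\Delta^H\pi^q)+J^{-\zeta N}\Big). \tag{3}$$

*The last term can be removed if the indices are constant in time. If Assumption 3′ replaces Assumption 3, the bound holds without the middle term.*

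**Theorem 2 (Minimax rate).** *With the infimum taken over all estimators based on $(X_{i/n})_{0\le i\le n}$,*

$$\inf_{T_n}\ \sup_{X\in\mathcal S_0}\mathbb E|T_n-IV|\asymp n^{-\min(\rho,1/2)} .$$

*The rate is attained by $\widehat{IV}_n$ with one block. On the larger class $\mathcal S$, for every $\epsilon>0$, the minimax risk is $O(n^{-\min(\rho,1/2)+\epsilon})$.*

**Theorem 3 (Asymptotic normality).** *Take $u=n^{-\beta}$ with $\frac1{2\kappa}<\beta<\frac12$. Take $L=\lceil\log\log n\rceil$, $B=\log n$ and $J=\lceil n^\epsilon\rceil$ with $0<\epsilon<2\kappa\beta-1$. If the indices are constant in time, $J=1$ is also allowed. Suppose that one of the following holds:*

*(a) $X\in\mathcal S$ and $\beta<\Lambda/(2\alpha)$;*

*(b) $X$ satisfies Assumptions 1, 2 and 3′.*

*Then $\sqrt n\,\mathbb E|\widehat{IV}_n-RV_n|\to0$ uniformly in $X$. For each such $X$,*

$$\sqrt n\,(\widehat{IV}_n-IV)\longrightarrow\Big(2\int_0^1\sigma_s^4\,ds\Big)^{1/2}\mathcal N\quad\text{stably in law.}$$

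An exponent $\beta$ as in (a) exists exactly when $\rho>1/2$. The next result shows that this condition is sharp.

**Theorem 4 (Impossibility).** *Let $(T_n)$ be any sequence of estimators.*

*(a) If $\rho<1/2$, then for every $\rho'>\rho$ there is a fixed $X\in\mathcal S_0$ for which $n^{\rho'}(T_n-IV)$ is not tight. If moreover $r\le\alpha/2$, one can take $X$ to be the sum of $\int\sigma dW$ and a Lévy process with Lévy density exactly $|x|^{-1-\alpha}$.*

*(b) If $\rho\le1/2$, there is $c_*>0$ such that*

$$\liminf_n\ \sup_{X\in\mathcal S_0}\mathbb P\big(|T_n-RV_n|\ge c_*n^{-\rho}\big)\ge\tfrac13 .$$

**Remark 1.** Theorems 3 and 4(b) show that $RV_n$ can be recovered up to $o_{\mathbb P}(n^{-1/2})$, uniformly on the class, if and only if $\rho>1/2$. Theorem 4(a) shows that the slow rate is not caused by asking for uniformity.

**Remark 2.** The lower bound of Jacod and Reiss (2014) comes from uncertainty about the Lévy measure. Ours persists when that measure is known. It does not conflict with the $\sqrt n$ results for semimartingale volatility, because $\Lambda\kappa>2$ when $H$ is close to $1/2$.

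## 4 Practical implementation of the method

### 4.1 Choice of the threshold and of the normalization

Suppose that $r\le\alpha/2$ and that the indices are constant. Then $\rho>1/2$ means $\alpha<4\Lambda/(2+\Lambda)$. The single exponent $\beta=(2+\Lambda)/8$ satisfies the conditions of Theorem 3(a) throughout this range. For Hölder coefficients one may therefore use

$$u=n^{-(3+2H)/8},\qquad J=1,$$

without knowing $\alpha$, $r$, $m$ or $K$.

In the setting of Theorem 3, a consistent estimator of $\int_0^1\sigma_s^4ds$ is

$$\widehat Q_n=\frac n3\sum_{i=1}^n(\Delta_iX)^4\,\varphi^2(\Delta_iX/u).$$

Indeed, Proposition 2(i) below uses no vanishing moments, so it also holds for $\varphi$. By the triangle inequality in $\ell^2$, the square roots of $\widehat Q_n$ and of $\frac n3\sum_i(\Delta_iX^c)^4$ differ by $O_{\mathbb P}(\sqrt n\,u^{2-\alpha/2})$, which tends to $0$. The second sum converges to $\int_0^1\sigma_s^4ds$, as one sees by approximating $\sigma$ in $L^4$ by step processes.

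### 4.2 Examples

Let the jumps be those of $\int\gamma_sdZ_s$, where $Z$ is tempered $\alpha$-stable and $\gamma\ge0$ is bounded and predictable. Then Assumption 2 holds with $r=\alpha-1<\alpha/2$, and the $a^j$ are proportional to $\gamma^\alpha$. Assumption 3′ holds if $Z$ is independent of $(W,b,\sigma,\gamma)$. This allows any dependence between $\sigma$ and $W$.

For $p=\infty$ we obtain the following values.

| | threshold $\alpha^*(H)$ | rate exponent, $\alpha=1.6$ | rate exponent, $\alpha=1.8$ |
|---|---|---|---|
| $H=0$ | $4/3$ | $0.429$ | $0.379$ |
| $H=0.1$ | $3/2$ | $0.471$ | $0.417$ |
| $H=0.3$ | $16/9$ | $0.5$ | $0.493$ |
| ordinary truncation | $1$ | $0.2$ | $0.1$ |

For $p=2$ the threshold is $\max\{4/3,\ 8H/(1+2H)\}$.

The stable convergence in Theorem 3 extends by the usual localization to locally bounded coefficients and, when $p=\infty$, to random Hölder constants. One stops the coefficients when a bound is exceeded and continues with their frozen values. This covers volatilities that are smooth functions of a fractional Brownian motion, for any $H$ below the Hurst index.

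### 4.3 Conclusion and perspectives

Our results are asymptotic. The constants $L_0$ and $B_0$ become large when $\beta$ approaches $1/2$, and we have not studied finite samples. Three questions remain: the pointwise limit theory on the boundary $\rho=1/2$, the need for the factor $n^\epsilon$ when the indices move, and the case of indices that reach the value $1$.

## 5 Truncated moments

We first construct the truncation function that one would use if the indices were known. The statements of this section are proved in the Appendix. From now on, constants $C$ depend only on the quantities listed in Theorem 1.

Fix a reference vector $(\alpha_1,\dots,\alpha_m)\in[\alpha_-,\alpha]^m$. Let $\mathcal K$ be the set of $k\in\{0,\dots,2M\}^{m+1}$ with $(k_1,\dots,k_m)\ne0$, and let $\gamma(k)=k_0+\sum_{j\ge1}k_j\alpha_j$. We define weights $w_l$ by

$$P(z)=\sum_{l=0}^{L_0}w_lz^l=\prod_{k\in\mathcal K}\Big(\frac{z-2^{2-\gamma(k)}}{1-2^{2-\gamma(k)}}\Big)^{N+1},\qquad L_0=(N+1)|\mathcal K|. \tag{4}$$

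Each $\gamma(k)$ is either at most $\alpha$ or at least $1+\alpha_-$, so it stays away from $2$. Hence $\sum|w_l|\le B_0$ for a constant $B_0$, and $\sum w_l=P(1)=1$. The function $\varphi_w$ oscillates in the sense that

$$\int_0^\infty x^{2-\gamma(k)}\varphi_w'(x)\,dx=0,\qquad k\in\mathcal K .$$

Put $f(y)=y^2\varphi_w(y/u)$. Then

$$f(y)=y^2\ \text{ for }|y|\le u,\qquad \|f^{(k)}\|_\infty\le C_ku^{2-k},\qquad \|f'\|_{L^1}\le Cu^2 . \tag{5}$$

Let $\delta\in[0,1]$. We call $a\in[\alpha_-,\alpha]$ *admissible* if $|a-\alpha_j|\le\delta$ for some $j$.

**Lemma 2.** *(i) Let $\mathcal T=\partial^k\mathcal D^\pm_{a_1}\cdots\mathcal D^\pm_{a_l}$, with $0\le k\le M$, $1\le l\le M$, arbitrary signs and admissible indices. With $\gamma=k+a_1+\dots+a_l$,*

$$|\mathcal Tf(y)|\le Cu^{2-\gamma}\big(h(y)+\delta^N\big).$$

*(ii) If $a,a'\in[\alpha_-,\alpha]$ are within $\delta$ of the same $\alpha_j$, then*

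$$|(\mathcal D^\pm_a-\mathcal D^\pm_{a'})f(y)|\le C|a-a'|\big(h(y)+\delta^N\big).$$

It follows that stable jumps make almost no contribution to the truncated second moment.

**Proposition 1.** *Let $(Q_t)$ be the semigroup of the Lévy process with generator $\frac12c\,\partial^2+\mathcal J$. Here $c\in[0,K]$, and $\mathcal J$ is a positive mixture, of total mass at most $mK$, of operators $\mathcal D_a^\pm$ with admissible indices. Then*

$$|Q_\Delta f(y)-f(y)-c\Delta|\le C\Delta\big(h(y)+\delta^N+u^2\big).$$

We return to $X$. Fix a block $I$, and take as reference vector the values of the indices at the start of the block. The weights $w$ are now random, but they are measurable at that time. Take $\delta=1\wedge K(2/J)^\zeta$, or $\delta=0$ if the indices are constant. Put

$$\xi_i=f(\Delta_iX)-(\Delta_iX^c)^2,\qquad i\in I .$$

**Proposition 2.** *Suppose that Assumptions 1 and 2 hold.*

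*(i) We have $\mathbb E\,\xi_i^2\le C\Delta u^{4-\alpha}$.*

*(ii) Under Assumption 3,*

$$\mathbb E\big|\mathbb E[\xi_i\mid\mathcal F_{(i-1)\Delta}]\big|\le C\Delta\big(u^\kappa+\min(\pi,\Delta^H\pi^q)+\delta^N\big).$$

*(iii) Under Assumption 3′, $\ \mathbb E\big|\mathbb E[\xi_i\mid\mathcal G]\big|\le C\Delta(u^\kappa+\delta^N)$.*

## 6 Proof of main results

### 6.1 Proof of Theorem 1

Fix a block $I$ and drop it from the notation. Let $w$ be given by (4), completed with zeros so that $w\in\mathcal W$. Put

$$R=\sum_{i\in I}(\Delta_iX^c)^2,\qquad D=\max_{0\le l\le L}|V_w(2^lu)-R| .$$

We first show that $\hat w$ does almost as well as $w$. The argument uses the fact that two linear filters commute, a device from adaptive estimation (Juditsky & Nemirovski, 2009), (Goldenshluger & Lepski, 2011). We have

$$\sum_{l=0}^Lw_l\,V_{\hat w}(2^lu)=\sum_{l=0}^L\hat w_l\,V_w(2^lu), \tag{6}$$

because both sides use the truncation function $\sum_{k,l}\hat w_kw_l\,\varphi(2^{-k-l}\,\cdot)$.

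The right side of (6) is within $BD$ of $R$. The left side is within $B\,U_n(\hat w)^{1/2}$ of $V_{\hat w}(u)$. Since $U_n(\hat w)\le U_n(w)\le4LD^2$, we get

$$|V_{\hat w}(u)-R|\le B(1+2\sqrt L)\,D . \tag{7}$$

Next, $V_w(u)-R=\sum_{i\in I}\xi_i$. Once their conditional means are subtracted, the $\xi_i$ are martingale differences. Proposition 2(i) and (ii) then give

$$\mathbb E|V_w(u)-R|\le C\sqrt{|I|\Delta}\;u^{2-\alpha/2}+C|I|\Delta\big(u^\kappa+\min(\pi,\Delta^H\pi^q)+\delta^N\big). \tag{8}$$

Under Assumption 3′ the $\xi_i$ are independent given $\mathcal G$. Using (iii) in place of (ii), we obtain (8) without the minimum.

The bound (8) also applies at each threshold $2^lu\le1$, and its right side is then multiplied by at most $4^l$. We sum over $l\le L$ to bound $\mathbb ED$, insert the result in (7), and sum over the blocks. Since $\sum_I\sqrt{|I|\Delta}\le\sqrt J$, $u^{2-\alpha/2}\le u^\kappa$ and $\sqrt L\,4^L\le C5^L$, the theorem follows. ∎

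### 6.2 Upper bounds and asymptotic normality

For $u=\Delta^\beta$ we have

$$\min(\pi,\Delta^H\pi^q)=\Delta^{\max\{1-\alpha\beta,\ H+q(1-\alpha\beta)\}} . \tag{9}$$

This is at most $u^\kappa$ when $\beta\le\beta^*$, with equality at $\beta=\beta^*$.

*Upper bounds in Theorem 2.* Take $\beta=\beta_+=\min(\beta^*,1/(2\kappa))<1/2$, so that $u^\kappa=n^{-\min(\rho,1/2)}$. Take $L=L_0$ and $B=B_0$. On $\mathcal S_0$, apply Theorem 1 with $J=N=1$. On $\mathcal S$, with $\epsilon<1$, apply it with $J=\lceil n^\epsilon\rceil$ and $N\ge1/(\epsilon\zeta)$. In both cases add the bound $\mathbb E|RV_n-IV|\le Cn^{-1/2}$. ∎

*Proof of Theorem 3.* Take $\beta_+=\beta$ and $N\ge1/(\epsilon\zeta)$. Theorem 1 applies for large $n$, and $B5^L$ is at most a power of $\log n$.

The exponent in (9) exceeds $1/2$ exactly when $2\alpha\beta<\Lambda$. In case (b) this term is absent. The terms $\sqrt J\,u^\kappa$ and, when present, $J^{-\zeta N}$ are $O(n^{-1/2-\iota})$ for some $\iota>0$. Hence $\sqrt n\,\mathbb E|\widehat{IV}_n-RV_n|\to0$ uniformly, and (2) gives the stable convergence. ∎

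### 6.3 Two processes that are hard to distinguish

The lower bounds use the two-point method (Tsybakov, 2009, Chapter 2). Assume $\rho\le1/2$ and let $u=\Delta^{\beta^*}$. Then $\beta^*<1/2$, so $\pi\to0$, and $u^\kappa=\min(\pi,\Delta^H\pi^q)=n^{-\rho}$. For small constants $\lambda_0,\eta_0\in(0,1]$, set

$$\lambda=\lambda_0u^{-\alpha},\qquad \eta=\eta_0\frac{u^\kappa}\pi\le\eta_0,\qquad \omega=\frac{\eta\Delta}4=\frac{\eta_0}4\,u^{\kappa+\alpha}.$$

Since $\kappa+\alpha>2$, we have $\omega\le u^2$.

Let $\mathfrak n_v$ be the density of $N(0,v)$. If $\lambda_0$ is small enough,

$$\lambda\,\mathfrak n_{u^2}(x)=\lambda_0\,|x|^{-1-\alpha}\,|x/u|^{1+\alpha}\,\mathfrak n_1(x/u)\le|x|^{-1-\alpha}. \tag{10}$$

The symmetric stable process with Lévy density $|x|^{-1-\alpha}$ is therefore a sum $Z+Z'$ of independent symmetric Lévy processes, where $Z$ is compound Poisson with rate $\lambda$ and jumps of law $N(0,u^2)$. Let $W$ be an independent Brownian motion. We use the filtration generated by $(W,Z,Z')$.

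Let $\Gamma$ count the jumps of $Z$. Let $E_i$ be the event that $\Gamma$ jumps in the first half of the $i$-th sampling interval, and put $S=\sum_i1_{E_i}$. Let $\chi$ be the symmetric tent function of height $1$ supported on $[1/2,1]$.

**Hypothesis 1.** We take $X=\int\sqrt c\,dW+Z+Z'$, where on the $i$-th interval

$$c_t=1+\eta\,1_{E_i}\,\chi(nt-i+1).$$

Then $IV=1+\omega S$.

**Hypothesis 0.** If $r\le\alpha/2$, we take $X=W+Z+Z'$. If $r>\alpha/2$, we take the same process, except that on each $E_i$ the first jump of $Z$ in the $i$-th interval is multiplied by $(1+\omega/u^2)^{1/2}$. In both cases $IV=1$.

*Both processes belong to $\mathcal S_0$.* By symmetry, $b=\tilde b=0$.

Under Hypothesis 1, we have $g=0$, and $c$ is adapted, continuous and at most $2$. The function $\chi$ is $4$-Lipschitz and vanishes at $0$ and $1$, and $\mathbb P(E_i)\le\pi$. Therefore

$$\|c_t-c_s\|_{L^p}\le8\eta\,\pi^{1/p}\min(1,n|t-s|)\le8\eta_0|t-s|^H, \tag{11}$$

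where we used $\eta\pi^{1/p}=\eta_0u^\kappa\pi^{-q}\le\eta_0\Delta^H$.

Under Hypothesis 0, only the case $r>\alpha/2$ needs checking. There the density of $F_t-F_t^{st}$ is either $0$ or $\lambda(\mathfrak n_{u^2+\omega}-\mathfrak n_{u^2})$. For $z>0$ and $v\in[u^2,2u^2]$,

$$0\le\partial_v\int_z^\infty\mathfrak n_v=\frac1{2v}\,\frac z{\sqrt v}\,\mathfrak n_1\Big(\frac z{\sqrt v}\Big)\le Cu^{-2}\Big(\frac uz\Big)^r .$$

Since $\kappa=2-r$ in this case,

$$|g_t(z)|\le C\lambda\omega\,u^{r-2}|z|^{-r}\le C\eta_0|z|^{-r}. \tag{12}$$

Both processes are thus in $\mathcal S_0$ when $\eta_0$ is small.

*Their laws are close.* Let $\mathbb P_0$ and $\mathbb P_1$ be the joint laws of the observations and of the side information $(\Gamma,Z')$. Given the side information, the increments under Hypothesis 1 are independent Gaussian variables, with means $\Delta_iZ'$ and variances

$$\Delta+u^2\Delta_i\Gamma+\omega1_{E_i}.$$

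If $r>\alpha/2$, the same is true under Hypothesis 0, so $\mathbb P_0=\mathbb P_1$.

If $r\le\alpha/2$, the term $\omega1_{E_i}$ is absent under Hypothesis 0. The Kullback–Leibler divergence of $N(0,v+\omega)$ from $N(0,v)$ is at most $\omega^2/(4v^2)$, and $v\ge u^2$ on $E_i$. Using $\mathbb ES\le\lambda/2$ and $2\kappa+\alpha=4$, we find

$$\mathrm{KL}(\mathbb P_1\,|\,\mathbb P_0)\le\frac{\omega^2\,\mathbb ES}{4u^4}\le\frac{u^{2\kappa+\alpha-4}}{128}=\frac1{128}.$$

By Pinsker's inequality, the total variation distance is below $1/4$ in both cases.

*The targets are far apart.* The variable $S$ is binomial, with $\mathbb ES\sim\lambda/2\to\infty$. Put

$$d_n=\frac{\omega\,\mathbb ES}4\sim\frac{\lambda_0\eta_0}{32}\,n^{-\rho}.$$

Then $\omega S\ge2d_n$ with probability tending to $1$. Let $T$ be any function of the observations and of the side information. On that event, $|T|<d_n$ implies $|T-\omega S|>d_n$. Hence, uniformly in $T$,

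$$\mathbb P_0(|T|\ge d_n)+\mathbb P_1(|T-\omega S|\ge d_n)\ge\tfrac34-o(1). \tag{13}$$

### 6.4 Lower bound in Theorem 2

If $\rho\le1/2$, apply (13) to $T=T_n-1$ and use Markov's inequality. If $\rho>1/2$, the class contains the Gaussian scale model $X=\sqrt c\,W$ with $c\in[1,2]$, whose minimax risk is of order $n^{-1/2}$. ∎

### 6.5 Proof of Theorem 4

*Part (a).* We superpose the construction at infinitely many scales. We then randomize, as is done for individual lower bounds in regression (Györfi, Kohler, Krzyżak, & Walk, 2002, Chapter 3).

Choose $n_k$, $k\ge1$, growing so fast that $u_k=n_k^{-\beta^*}$ satisfies $u_{k+1}\le u_k/2$ and that $2^{-k}n_k^{\rho'-\rho}\to\infty$. At level $k$, use the objects of Section 6.3 with $n=n_k$ and with $2^{-k}\eta_0$ in place of $\eta_0$.

The sum $\sum_k|x/u_k|^{1+\alpha}\mathfrak n_1(x/u_k)$ is bounded in $x$. For small $\lambda_0$, the inequality (10) therefore holds with its left side summed over $k$. The stable process can then be written $Z'+\sum_kZ^k$ with independent terms. The series converges in $L^2$ because $\sum_ku_k^{2-\alpha}<\infty$.

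For $\varepsilon\in\{0,1\}^{\mathbb N}$, define $X^\varepsilon$ as follows. Its spot variance is $1$ plus the sum of the tents of the levels with $\varepsilon_k=1$. At the levels with $\varepsilon_k=0$, the process $Z^k$ is treated as in Hypothesis 0. The bounds on $\eta$, (11) and (12) are summable over $k$, so $X^\varepsilon\in\mathcal S_0$. If $r\le\alpha/2$, its jump part is exactly stable.

Fix $k$ and all the coordinates of $\varepsilon$ except $\varepsilon_k$, and take $n=n_k$. Add the processes $Z^l$, $l\ne k$, to the side information. The other levels only shift the conditional means and increase the conditional variances, by the same amounts under both values of $\varepsilon_k$. So (13) remains valid.

For $\varepsilon_k=0$, the integrated volatility is a function of the side information. Switching to $\varepsilon_k=1$ adds $\omega S$ to it. Let $p_k(\varepsilon)$ be the probability, for $X^\varepsilon$, that $|T_{n_k}-IV|\ge d_{n_k}$. By (13), the mean of $p_k(\varepsilon)$ under independent fair coordinates is at least $1/3$ for large $k$.

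By the reverse Fatou lemma, some $\varepsilon$ satisfies $\limsup_kp_k(\varepsilon)\ge1/3$. Since $n_k^{\rho'}d_{n_k}\to\infty$, tightness fails for this $X^\varepsilon$.

*Part (b).* Return to the two hypotheses of Section 6.3, and put

$$R^*=\sum_{i:\,\Delta_i\Gamma=0}(\Delta_iX-\Delta_iZ')^2+\Delta\,\#\{i:\Delta_i\Gamma>0\}.$$

This is a function of the observations and of the side information. Under Hypothesis $j\in\{0,1\}$,

$$RV_n-R^*-j\,\omega S=\sum_{i:\,\Delta_i\Gamma>0}\Big((\Delta_iX^c)^2-\int_{(i-1)\Delta}^{i\Delta}c_s\,ds\Big).$$

Given $\Gamma$, the terms on the right are independent and centred. Their sum has second moment $O(\lambda\Delta^2)=O(\pi\Delta)$, which is $o(d_n^2)$. Applying (13) to $T=T_n-R^*$ gives the claim, with $c_*=\lambda_0\eta_0/64$. ∎

## A Appendix

### A.1 Proof of Lemma 2

Uniformly in $a\in[\alpha_-,\alpha]$, we have

$$\|\mathcal D_a^\pm v\|_\infty+\|\partial_a\mathcal D_a^\pm v\|_\infty\le C\big(\|v'\|_\infty+\|v''\|_\infty\big), \tag{14}$$

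because the integral of $(x^2\wedge|x|)(1+|\log|x||)\,|x|^{-1-a}$ is bounded on this range. These operators commute with translations and with derivatives.

*(i)* A change of variables gives $\mathcal T[v(\cdot/\lambda)]=\lambda^{-\gamma}(\mathcal Tv)(\cdot/\lambda)$ for every $\lambda>0$. Put

$$\psi(z)=z^2\varphi(z),\qquad \psi_w(z)=z^2\varphi_w(z)=\sum_lw_l\,4^l\,\psi(2^{-l}z).$$

Then

$$\mathcal Tf(y)=u^{2-\gamma}(\mathcal T\psi_w)(y/u),\qquad (\mathcal T\psi_w)^{(i)}(0)=P(2^{2-\gamma-i})\,(\mathcal T\psi)^{(i)}(0). \tag{15}$$

For $0\le i<M$, the number $\gamma+i$ is within $M\delta$ of one of the exponents used in (4). At each of those exponents, the function $x\mapsto P(2^{2-x})$ has a zero of order at least $N+1$. This function and its first derivative are therefore $O(\delta^N)$ at $\gamma+i$.

By (14), the function $\mathcal T\psi_w$ and its $M$-th derivative are bounded by a constant. We use Taylor's formula for $|z|\le1$ and boundedness for $|z|>1$. This gives

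$$|\mathcal T\psi_w(z)|\le C\big(1\wedge|z|^M+\delta^N\big),$$

and (i) follows from (15).

*(ii)* Take $\mathcal T=\mathcal D_a^\pm$ and differentiate the second identity of (15) with respect to $a$. For admissible $a$, the derivatives of $\partial_a\mathcal D^\pm_a\psi_w$ at $0$ of order less than $M$ are again $O(\delta^N)$. The same argument as above yields

$$|\partial_a\mathcal D_a^\pm f(y)|\le Cu^{2-a}(1+|\log u|)\big(h(y)+\delta^N\big)\le C\big(h(y)+\delta^N\big).$$

All indices between $a$ and $a'$ are admissible, so we may integrate this bound. ∎

### A.2 Proof of Proposition 1

Write $\mathcal A=\frac12c\,\partial^2+\mathcal J$. The iterated Dynkin formula gives

$$\Big|Q_\Delta f(y)-\sum_{k<M/2}\frac{\Delta^k}{k!}\mathcal A^kf(y)\Big|\le\Delta^{M/2}\|\mathcal A^{M/2}f\|_\infty .$$

By scaling and (14), the right side is at most $Cu^2(\Delta/u^2)^{M/2}\le Cu^2\Delta$.

For $1\le k<M/2$, expand $\mathcal A^k$. The terms that contain $\mathcal J$ are mixtures of operators $\mathcal T$ as in Lemma 2, with $\gamma\le2k$. They contribute at most

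$$C\Delta^ku^{2-2k}\big(h(y)+\delta^N\big)\le C\Delta\big(h(y)+\delta^N\big).$$

The remaining terms are $(c\Delta/2)^kf^{(2k)}(y)/k!$. By (5), their sum over $1\le k<M/2$ equals $c\Delta$ when $|y|\le u$. When $|y|>u$ this sum is $O(\Delta)$, and $h(y)=1$. ∎

### A.3 Proof of Proposition 2

We shift time so that the interval is $[0,\Delta]$. We write $Y_s$, $Y^c_s$ and $Y^J_s$ for the increments of $X$, $X^c$ and $X^J$ on $[0,s]$. By (5), for all $x$ and $z$,

$$u^{-2}\,|f(x+z)-x^2|+u^{-1}\,|f'(x+z)-2x|\le C\Big(1\wedge\Big|\frac zu\Big|+\Big|\frac xu\Big|^{M/2}\Big). \tag{16}$$

*(i)* Square (16), with $x=Y^c_\Delta$ and $z=Y^J_\Delta$. Lemma 1 gives $\mathbb E\xi_i^2\le Cu^4\pi=C\Delta u^{4-\alpha}$.

*(ii)* We compare $X$ with a process whose coefficients are frozen. We do so through the backward equation, as in the weak error analysis of Talay and Tubaro (1990).

Let $(Q_t)$ have generator $\frac12c_0\partial^2+\mathcal J_0$, and put $v_s=Q_{\Delta-s}f$. This function is $\mathcal F_0$-measurable and smooth, with deterministic bounds on its derivatives. Apply Itô's formula to $v_s(Y_s)$ and to $(Y^c_s)^2$, and subtract. We obtain

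$$\mathbb E[\xi_i\mid\mathcal F_0]=Q_\Delta f(0)-c_0\Delta+\int_0^\Delta\mathbb E\big[A^1_s+A^2_s+A^3_s\mid\mathcal F_0\big]\,ds, \tag{17}$$

where

$$A^1_s=\mathcal R_sv_s(Y_s),\qquad A^2_s=\tilde b_s\big(v_s'(Y_s)-2Y^c_s\big),$$

$$A^3_s=\tfrac12(c_s-c_0)\big(v_s''(Y_s)-2\big)+(\mathcal J_s-\mathcal J_0)v_s(Y_s).$$

Proposition 1 at $y=0$ gives $|Q_\Delta f(0)-c_0\Delta|\le C\Delta(\delta^N+u^2)$.

*The term $A^1$.* The operator $Q_t$ is a convolution with a probability measure. Hence $\|v_s'\|_\infty\le Cu$ and $\|v_s'\|_{L^1}\le Cu^2$. By (1), $|A^1_s|\le Cu^{2-r}$.

*The term $A^2$.* Let $\bar Z^c$ and $\bar Z^J$ be the Gaussian part and the jump part of the frozen Lévy process at time $\Delta-s$. We realize them on an auxiliary space with expectation $\bar{\mathbb E}$. The proof of Lemma 1 applies to them. Since $\bar Z^c$ is centred,

$$v_s'(Y_s)-2Y_s^c=\bar{\mathbb E}\big[f'(x+z)-2x\big],\qquad x=Y^c_s+\bar Z^c,\quad z=Y^J_s+\bar Z^J .$$

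By (16), Lemma 1 and the Cauchy–Schwarz inequality,

$$\mathbb E|A_s^2|\le Cu\sqrt\pi=C\sqrt\Delta\,u^{1-\alpha/2}\le Cu^{2-\alpha/2}.$$

*The term $A^3$.* By (5) and both parts of Lemma 2,

$$|f''-2|\le Ch,\qquad |(\mathcal J_s-\mathcal J_0)f|\le C|\theta_s-\theta_0|\,(h+\delta^N).$$

The operators $\partial^2$ and $\mathcal J_s-\mathcal J_0$ commute with $Q_{\Delta-s}$. Lemma 1 gives $Q_{\Delta-s}h\le C(h+\pi)$. Therefore

$$|A_s^3|\le C|\theta_s-\theta_0|\,\big(h(Y_s)+\pi+\delta^N\big).$$

The variable $h(Y_s)+\pi$ is at most $2$ and has mean $O(\pi)$. Its norm in $L^{1/q}$ is thus $O(\pi^q)$. Using either the boundedness of $\theta$, or Hölder's inequality with Assumption 3, we get

$$\mathbb E|A^3_s|\le C\big(\min(\pi,\Delta^H\pi^q)+\delta^N\big).$$

Inserting these bounds in (17) proves (ii).

*(iii)* Condition on $\mathcal G$, so that $x=Y^c_\Delta$ and $f$ are fixed. Then $Y^J_\Delta$ has the law, at time $\Delta$, of the Lévy process with generator $\bar{\mathcal J}+\bar{\mathcal R}$. The bars denote time averages over $[0,\Delta]$.

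Let $(Q_t)$ now have generator $\bar{\mathcal J}$. The operator $\bar{\mathcal R}$ satisfies (1). The comparison used in (17), in which only the term $A^1$ is now present, gives

$$\big|\mathbb E[f(x+Y^J_\Delta)\mid\mathcal G]-Q_\Delta f(x)\big|\le C\Delta u^{2-r}.$$

Proposition 1, with $c=0$, then yields

$$\big|\mathbb E[\xi_i\mid\mathcal G]\big|\le|f(x)-x^2|+C\Delta\big(h(x)+\delta^N+u^{2-r}\big).$$

Finally, $|f(x)-x^2|\le Cu^2|x/u|^M$ and $h(x)\le|x/u|^M$. By Lemma 1, $\mathbb E|Y^c_\Delta/u|^M\le C\Delta$. Since $\Delta\le u^2\le u^\kappa$, this proves (iii). ∎
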